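\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rk}}

\title{The Assortment Secretary Problem:\\ Optimal Sequential Selection under Markov Chain Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential assortment selection, a seller inspects products one at a time and decides irrevocably which ones to offer. Each accepted product can take demand away from all the others. Optimal guarantees are known when the seller knows the distribution of every product and demand resembles the Multinomial Logit (MNL) model. We show that under \emph{every} Markov chain choice model, the problem is no harder than choosing a single item, with or without priors. Our main result is a policy for adversarially chosen products in random order whose guarantee equals, for every number of products, the optimal success probability of the classical secretary problem. The policy is thus $e$-competitive, and it is optimal already under MNL demand. For MNL we obtain the same guarantee under a cardinality constraint. With known distributions and adversarial order, fixed thresholds achieve the optimal ratio $2$ under every Markov chain model. Under arbitrary matroid constraints we obtain constant ratios in both settings. In contrast, nested logit demand admits no constant ratio, even with a single nest and i.i.d.\ products from a known distribution.
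\end{abstract}

\section{Introduction}

A discrete choice model specifies the probability $\phi(i,S)$ that a customer buys product $i$ when offered the set $S$. If a sale of $i$ earns $r_i\ge0$, the assortment selection problem asks for a feasible set maximizing
\[
f(S)=\sum_{i\in S}\phi(i,S)\,r_i .
\]
This objective is not monotone, because a cheap and popular product can draw customers away from an expensive one.

Two of the best known tractable models are the Multinomial Logit (MNL) model \cite{TvR04} and the much richer Markov chain model of Blanchet, Gallego and Goyal \cite{BGG16}. In the latter, a customer who finds a product missing moves to another according to an arbitrary transition matrix. Substitution can therefore be local and asymmetric: a product may take all the demand of one competitor and none of another's.

\paragraph{Sequential assortment selection.}
Goyal, Humair, Papadigenopoulos and Zeevi \cite{GHPZ23} introduced an online version in which products arrive one by one and must be accepted or rejected at once. Their products are drawn independently from known distributions. Under MNL demand, they show that a threshold policy earns half of the expected offline optimum, exactly as in the single-choice Prophet Inequality \cite{KS78}. Among the questions they leave open are matroid constraints, choice models that violate their sufficient conditions (they name nested logit), and unknown, arbitrary products arriving in random order.

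\paragraph{The secretary benchmark.}
The last question removes the forecasts on which the thresholds are based. The seller knows only how many products will arrive, and is compared with the best assortment in hindsight. When a single item is to be chosen among $n\ge2$, this is the secretary problem \cite{Dyn63,GM66}, whose optimal guarantee is
\begin{equation}\label{eq:cn}
c_n=\max_{1\le s<n}\ \frac sn\sum_{t=s+1}^{n}\frac1{t-1}.
\end{equation}
One has $c_n>1/e$ and $c_n\to1/e$. We ask how much more is lost when a whole assortment has to be built.

\subsection{Summary of Results and Contribution}

Under Markov chain demand, nothing more is lost. We call a policy $\rho$-competitive if it earns at least $1/\rho$ of the offline optimum in expectation.

\paragraph{Outline of results.}
Section~\ref{sec:sec} contains the main theorem. Under every Markov chain model, a policy with no prior information earns at least $c_n$ times the optimal unconstrained revenue. Section~\ref{sec:card} proves the same bound for MNL demand under any cardinality constraint.

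In Section~\ref{sec:prophet} we return to known distributions and adversarial order. One fixed threshold per product type gives a $2$-competitive policy, for a class of models that contains all Markov chains as well as the class treated in \cite{GHPZ23}.

Section~\ref{sec:hard} shows that $c_n$ is optimal for every $n$, already under MNL demand. It also answers the nested logit question negatively. For every dissimilarity parameter $\gamma\in(0,1)$, the best ratio is $\Omega((\log n/\log\log n)^\gamma)$, even for i.i.d.\ products from a known distribution.

Section~\ref{sec:matroid} treats Markov chain demand under an arbitrary matroid. We obtain ratio $8$ with known distributions, and a constant ratio either without priors or with one sample per product. These constants are not claimed to be optimal.

The policies attaining $c_n$ take exponential time, so they settle the cost of missing information and leave its computational side open. Section~\ref{sec:impl} gives efficient alternatives, including a closed-form $\frac43e$-competitive rule for MNL.

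\paragraph{Relation to the classical secretary problem.}
The obvious extension of the classical rule skips a prefix and then accepts each product that belongs to the optimal assortment of those seen so far. It fails under MNL demand. Take outside attraction $1$, one special product with attraction $1$ and revenue $2n$, and $n-1$ products with attraction $n^2$ and revenue $1$. The optimum is $n$, while any assortment containing an ordinary product earns at most $2$. The rule earns more than $2$ only if the special product comes immediately after the prefix, so its expected revenue is at most $3$.

A policy must thus save demand for products it has not seen. It must also account for the sales that a new product takes from earlier ones. We handle both issues by treating the customer's expected visits to each state, before she buys, as a resource. The offline problem on the products seen so far puts a price on each resource. Accepting a currently optimal product raises revenue by at least the price of what it consumes, \emph{net of cannibalization}. We then choose acceptance probabilities so that every priced resource is consumed at exactly the rate of the classical rule. A maximum principle for Markov chains shows that this is possible, and that no other resource is consumed faster.

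\subsection{Overview of Related Work}

\paragraph{Assortment selection.}
The link between Markov chain assortments and optimal stopping, and the dual variables we use as prices, come from \cite{BGG16,FT17}. Udwani \cite{Udw21} gives offline constant-factor approximations under matroid constraints. The closest online work is \cite{GHPZ23}. El Housni and Hennebelle \cite{EH26} retain its factor $2$ for MNL against a stronger benchmark. Their threshold, like that of Samuel-Cahn \cite{SC84}, solves a scalar fixed-point equation, of which \eqref{eq:thr} below is a vector version. They also mention a 2026 work, with first author Wang, on prophet inequalities with stochastic choices under broader choice rules, constraints and arrival information. We know that work only through their description and cannot exclude an overlap, most plausibly with our results for known distributions. We know of no earlier constant-factor guarantee without priors, even for MNL.

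\paragraph{Secretary problems.}
Re-solving the offline problem on every prefix is the method of Kesselheim et al.\ \cite{KRTV13}. Ezra et al.\ \cite{EFGT22} calibrate acceptance probabilities against the policy's own behavior, averaged over the orders of the prefix. B\'erczi et al.\ \cite{BDLSV26} and Abdi et al.\ \cite{ABHHMS26} attain $c_n$ for linear matroids by maintaining a family of invariants in expectation. Our main policy follows this outline. What is new is the choice of resources, the accounting of cannibalization, and the feasibility proof, which adapts the domination principle of potential theory \cite{KSK76}.

The matroid secretary conjecture was proved by Singla \cite{Sin26}, and with ratio $e$ by Huang \cite{Hua26}; see the merged paper \cite{ABHHMS26}. Feldman and Zenklusen \cite{FZ18} reduce submodular objectives to linear ones. These results do not cover $f$, which is neither monotone nor submodular.

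\section{Preliminaries}

\subsection{Problem Definition}

Let $N=[n]$ be the set of items, with $n\ge2$. Item $i$ has a revenue $r_i\ge0$ and a demand type $d_i\in\Omega_i$. The sets $\Omega_i$ are disjoint subsets of a finite set $\Omega$, which simply means that the item's label is part of its type. We identify a realized item with its type, so an assortment contains at most one type of each item. We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$, and $v(S)=\sum_{i\in S}v_i$ for any vector $v$.

The no-purchase probability is $\phi(0,S)$, and $\phi(j,S)=0$ for types $j\notin S$. All our models are \emph{substitutable}: $\phi(j,S)\ge\phi(j,T)$ whenever $S\subseteq T$ and $j\in S\cup\{0\}$. We set $p_j=\phi(j,\{j\})$ and assume $p_j>0$ for every item type. For $R\subseteq N$, let $\OPT(R)$ be the largest revenue of a feasible assortment contained in $R$. Feasibility is always closed under taking subsets.

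If a random set $R$ contains each item with probability $q$, then
\begin{equation}\label{eq:sub}
\E[\OPT(R)]\ge q\cdot\OPT(N).
\end{equation}
Indeed, for an optimal $S^*$, substitutability gives $f(S^*\cap R)\ge\sum_{i\in S^*\cap R}\phi(i,S^*)r_i$.

\paragraph{The secretary setting.}
An adversary fixes the items and their demand, and the items arrive in uniformly random order. The policy knows $n$, and it observes the revenues and demand of the arrived items only. Its output $A$ is compared with $\OPT(N)$.

\paragraph{The prophet setting.}
The pairs $(r_i,d_i)$ are independent across items, with known distributions and $\E[r_i]<\infty$. The order is chosen by an almighty adversary, who sees all realizations. The benchmark is $\E[\OPT(N)]$. In the \emph{single-sample} variant, the order is fixed in advance and the policy receives one independent sample of each pair in place of its distribution.

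\subsection{Markov Chain Choice Model and a Sufficient Condition}

The model consists of a sub-probability row vector $\lambda$ on $\Omega$ and a substochastic matrix $P$ with $P^t\to0$. The customer starts according to $\lambda$, moves according to $P$, and leaves with the missing probability. She buys the first offered item that she visits. In the secretary setting, the policy observes only the chain watched on the arrived items, that is, the law of the successive visits to those items.

Let $m_A(j)$ be the expected number of visits to state $j$ strictly before the customer hits $A$ or leaves, and let $m=m_\emptyset$. The row vector $m_A$ vanishes on $A$ and is non-increasing in $A$. Each entry into a state is either a purchase or one of these visits, so
\begin{equation}\label{eq:flow}
m_A(j)+\phi(j,A)=\lambda(j)+(m_AP)(j)\qquad\text{for all }j\in\Omega.
\end{equation}

\paragraph{MNL demand.}
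Normalize the outside attraction to $1$ and let $v_j>0$ be the attraction of type $j$. MNL is the chain with $\lambda(j)=P(i,j)=v_j/(1+v(\Omega))$. Writing $\pi(A)=1/(1+v(A))$, we have
\begin{equation}\label{eq:mnl}
\phi(j,A)=v_j\,\pi(A)\,\one\{j\in A\},\qquad m_A(j)=v_j\,\pi(A)\,\one\{j\notin A\}.
\end{equation}
Here, observing the demand of the arrived items just means observing their attractions.

\paragraph{A sufficient condition.}
Sections~\ref{sec:prophet} and~\ref{sec:matroid} need less than the Markov property. It is enough that the demand lost by one type can be charged to the sales of the others.

\begin{condition}[Charging]\label{cond}
There are numbers $h(i,j)\ge0$ such that, for every type $j$, the function $H_j(S)=\sum_{i\in S}\phi(i,S)h(i,j)$ is non-decreasing in $S$ and at most $p_j$. Moreover, whenever $j\notin S$ and $S+j$ is an assortment,
\[
\phi(j,S+j)\ge p_j-H_j(S).
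\]
\end{condition}

\begin{proposition}
Condition~\ref{cond} holds for every Markov chain model. It also holds for every substitutable model satisfying the negative correlation condition of \cite{GHPZ23}, namely $\phi(j,S+j)\ge p_j\,\phi(0,S)$.
\end{proposition}
\begin{proof}
For a Markov chain, let $h(i,j)$ be the probability that the walk started at $i$ ever visits $j$, with $h(j,j)=1$. By the strong Markov property, $H_j(S)$ is the probability that the unstopped walk visits $j$ at or after its first visit to $S$. This event grows with $S$ and implies a visit to $j$. It contains the event that the walk visits $j$ but reaches $S$ first, whose probability is $p_j-\phi(j,S+j)$. For the second claim take $h(i,j)=p_j$, so that $H_j(S)=p_j(1-\phi(0,S))$.
\end{proof}

Markov chains need not satisfy negative correlation. If half of the customers try $i$ and then $j$, and the others leave, then $\phi(j,\{i,j\})=0<p_j\,\phi(0,\{i\})$.

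\section{Optimal Prior-Free Policy for the Unconstrained Setting}\label{sec:sec}

Let $s$ attain the maximum in \eqref{eq:cn}. For $R\subseteq N$, let $G_R\ge0$ be the value function of optimally stopping the chain when stopping is allowed only in $R$. It satisfies
\[
G_R(j)=\max\{r_j,(PG_R)(j)\}\quad(j\in R),\qquad G_R(j)=(PG_R)(j)\quad(j\notin R).
\]
Let $S(R)=\{i\in R: G_R(i)=r_i\}$. Lemma~\ref{lem:price} confirms that this is an optimal assortment within $R$.

The policy is defined by induction on the number of arrivals. Once it is defined for $|R|$ arrivals, $A(R)$ denotes the random set it accepts when the items of $R$ are presented in uniformly random order.

\begin{algorithm}\label{alg:sec}
Reject the first $s$ items. Suppose that the first $t>s$ arrivals form the set $R$, and put $a=s/(t-1)$. For $i\in S(R)$ define the vector
\[
K_i=\E\big[m_{A(R-i)}-m_{A(R-i)+i}\big].
\]
Let $x\in[0,1]^{S(R)}$ be the minimum-norm solution of
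\begin{equation}\label{eq:cal}
\sum_{i\in S(R)}x_iK_i(j)=a\,m(j)\qquad\text{for all }j\in S(R).
\end{equation}
If the $t$-th arrival is $i\in S(R)$, accept it with probability $x_i$. If it is not in $S(R)$, reject it.
\end{algorithm}

The minimum-norm rule only ensures that $x$ depends on the set $R$ and not on its order. Both $S(R)$ and \eqref{eq:cal} are determined by the revenues in $R$ and the chain watched on $R$.

\begin{theorem}\label{thm:sec}
Under every Markov chain choice model, Algorithm~\ref{alg:sec} is well defined and satisfies
\[
\E[f(A)]\ge c_n\cdot\OPT(N)\ge\tfrac1e\cdot\OPT(N)
\]
in the unconstrained secretary setting.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sec}}

We first price the visits to each state.

\begin{lemma}\label{lem:price}
For every $R\subseteq N$ there is a vector $\eta\ge0$, vanishing outside $S(R)$, such that $\OPT(R)=f(S(R))=m\cdot\eta$ and
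\[
f(A+i)-f(A)\ge(m_A-m_{A+i})\cdot\eta\qquad\text{for all }A\subseteq R,\ i\in S(R)\setminus A.
\]
\end{lemma}
\begin{proof}
Write $G=G_R$ and let $\eta=G-PG$. This vector is non-negative, and $\eta(j)>0$ forces $j\in R$ and $G(j)=r_j$. Multiplying \eqref{eq:flow} by $G(j)$ and summing gives $\sum_j\phi(j,A)G(j)=\lambda\cdot G-m_A\cdot\eta$. The case $A=\emptyset$ shows that $\lambda\cdot G=m\cdot\eta$. Hence, for $A\subseteq R$,
\begin{equation}\label{eq:dec}
f(A)=(m-m_A)\cdot\eta-\sum_{j\in A}\phi(j,A)\big(G(j)-r_j\big).
\end{equation}
Since $G\ge r$ on $R$, we get $f(A)\le m\cdot\eta$. Equality holds for $A=S(R)$, because then $m_A\cdot\eta=0$ and the last sum vanishes.

Now add $i\in S(R)$ to $A$. The new term of the last sum in \eqref{eq:dec} is zero, and the old terms cannot increase, by substitutability. This proves the inequality.
\end{proof}

The next lemma shows that the priced resources can all be consumed at one prescribed rate without overusing any other.

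\begin{lemma}\label{lem:cal}
Let $S\subseteq\Omega$ and $a>0$. For each $i\in S$, let $K_i$ be a non-negative row vector such that
\[
\text{\emph{(i)}}\ \ K_i(j)\le(K_iP)(j)\ \text{ for all }j\ne i,\qquad\qquad\text{\emph{(ii)}}\ \ K_i(i)\ge a\,m(i).
\]
Write $C_x=\sum_{i\in S}x_iK_i$. Then some $x\in[0,1]^S$ satisfies $C_x=am$ on $S$, and every such $x$ satisfies $C_x\le am$ on all of $\Omega$.
\end{lemma}
\begin{proof}
We start with a maximum principle: \emph{if $x\ge0$ and $C_x\le am$ on the support of $x$, then $C_x\le am$ everywhere.} Let $D=(C_x-am)^+$, taken coordinatewise. By \eqref{eq:flow} we have $m\ge mP$. For $j$ outside the support of $x$, property (i) gives $C_x(j)\le(C_xP)(j)$, and therefore
\[
C_x(j)-a\,m(j)\le\big((C_x-am)P\big)(j)\le(DP)(j).
\]
On the support of $x$ we have $D(j)=0$. Thus $0\le D\le DP$ everywhere. Iterating gives $D\le DP^t\to0$, so $D=0$. This proves the principle, and with it the last claim of the lemma.

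For existence, consider the continuous map on $[0,1]^S$ that replaces each $x_j$ with the projection of $x_j+a\,m(j)-C_x(j)$ onto $[0,1]$. By Brouwer's theorem it has a fixed point $x$. At this point,
\[
x_j>0\ \Longrightarrow\ C_x(j)\le a\,m(j),\qquad x_j<1\ \Longrightarrow\ C_x(j)\ge a\,m(j).
\]
If $x_j=1$, then $C_x(j)\ge K_j(j)\ge a\,m(j)$ by (ii). So $C_x\ge am$ on all of $S$. The first implication and the maximum principle give the reverse inequality.
\end{proof}

Property (i) always holds for the vectors we need. Let $i\notin A$ and $\Delta=m_A-m_{A+i}\ge0$. Subtracting \eqref{eq:flow} for $A+i$ from \eqref{eq:flow} for $A$ and using substitutability, we get
\begin{equation}\label{eq:subinv}
\Delta(j)=(\Delta P)(j)-\big(\phi(j,A)-\phi(j,A+i)\big)\le(\Delta P)(j)\qquad\text{for all }j\ne i.
\end{equation}
This inequality is preserved by non-negative combinations over different sets $A$.

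\begin{proof}[Proof of Theorem~\ref{thm:sec}]
We show by induction on $t\ge s$ that the policy is well defined for $t$ arrivals and that
\begin{equation}\label{eq:inv}
\E[m_{A(R)}]\ge\frac st\,m\qquad\text{for every }R\subseteq N\text{ with }|R|=t.
\end{equation}
This inequality concerns all states, including those of unseen items. For $t=s$ it holds because $A(R)=\emptyset$.

Let $|R|=t>s$. The vectors $K_i$ satisfy (i) by \eqref{eq:subinv}. They satisfy (ii) because $K_i(i)=\E[m_{A(R-i)}(i)]\ge a\,m(i)$, by induction. By Lemma~\ref{lem:cal}, the system \eqref{eq:cal} is solvable, and $C_x\le am$ everywhere. In a random order of $R$, the last item $i$ is uniform, and given $i$ the previously accepted set is distributed as $A(R-i)$. Hence
\[
\E[m_{A(R)}]=\frac1t\sum_{i\in R}\E[m_{A(R-i)}]-\frac1t\,C_x\ \ge\ am-\frac at\,m=\frac st\,m,
\]
which completes the induction.

Let $R_t$ be the set of the first $t$ arrivals, and let $A_t$ be the set accepted among them. Condition on $R_t=R$ and take $\eta$ from Lemma~\ref{lem:price}. Since $\eta$ vanishes outside $S(R)$, equation \eqref{eq:cal} gives
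\begin{align*}
\E[f(A_t)-f(A_{t-1})\mid R_t=R]&=\frac1t\sum_{i\in S(R)}x_i\,\E\big[f(A(R-i)+i)-f(A(R-i))\big]\\
&\ge\frac1t\,C_x\cdot\eta=\frac at\,m\cdot\eta=\frac{s}{t(t-1)}\,\OPT(R).
\end{align*}
Summing over $t$ and applying \eqref{eq:sub},
\begin{equation}\label{eq:sum}
\E[f(A_n)]\ge\sum_{t=s+1}^n\frac{s}{t(t-1)}\cdot\frac tn\,\OPT(N)=c_n\cdot\OPT(N).
\end{equation}
This is the claimed bound.
\end{proof}

\section{Optimal Prior-Free Policy for Cardinality Constraints}\label{sec:card}

Now let demand be MNL, and allow at most $k$ items. An acceptance uses up both demand and a slot. We track the two together through
\[
u(A)=\pi(A)\,(k-|A|).
\]
For $R\subseteq N$, put $\tau=\OPT(R)$ and $y_i=v_i(r_i-\tau)$. In this section, $S$ denotes the set of the $k$ items of $R$ with the largest positive $y_i$, or all items with positive $y_i$ if there are fewer. Ties are broken by labels. The identity
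\begin{equation}\label{eq:lin}
f(A)-\tau=\pi(A)\big(y(A)-\tau\big)
\end{equation}
shows that the maximum of $y(A)$ over feasible $A\subseteq R$ is $\tau$. Hence $y(S)=\tau$, and $S$ is optimal. The notation $A(R)$ now refers to the following policy.

\begin{algorithm}\label{alg:card}
Reject the first $s$ items. Suppose that the first $t>s$ arrivals form $R$, and put $a=s/(t-1)$. For $i\in S$, with $A=A(R-i)$, define
\[
K_i=\E\big[\one\{|A|<k\}(m_A-m_{A+i})\big],\qquad L_i=\E\big[\one\{|A|<k\}(u(A)-u(A+i))\big].
\]
Let $x\in[0,1]^S$ be the minimum-norm solution of
\begin{equation}\label{eq:cal2}
\sum_{i\in S}x_iK_i(j)\ge a v_j\ \ \text{for all }j\in S,\qquad\sum_{i\in S}x_iL_i\le ak\ \ \text{with equality if }|S|=k.
\end{equation}
If the $t$-th arrival is $i\in S$ and a slot is free, accept it with probability $x_i$. Otherwise reject it.
\end{algorithm}

\begin{theorem}\label{thm:card}
Under MNL demand and any cardinality constraint, Algorithm~\ref{alg:card} is well defined and satisfies $\E[f(A)]\ge c_n\cdot\OPT(N)$ in the secretary setting.
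\end{theorem}

\subsection{Proof of Theorem~\ref{thm:card}}

\begin{lemma}\label{lem:cal2}
If $\E[u(A(R-i))]\ge ak$ for every $i\in S$, then \eqref{eq:cal2} has a solution in $[0,1]^S$.
\end{lemma}
\begin{proof}
Add to $\Omega$ a further $k-|S|$ states of attraction $1$ that are never offered. By \eqref{eq:mnl}, this changes none of the quantities above. Let $S^+$ consist of $S$ and the new states, so that $|S^+|=k$.

For every feasible $A$ we have $u(A)\le k\,\pi(A)\one\{|A|<k\}$. The hypothesis therefore gives
\begin{equation}\label{eq:free}
\E\big[\pi(A)\one\{|A|<k\}\big]\ge a\qquad\text{for }A=A(R-i),\ i\in S.
\end{equation}
Thus $K_i(i)\ge av_i=a\,m(i)$. By \eqref{eq:subinv} and Lemma~\ref{lem:cal}, there is an $x\in[0,1]^S$ with $C_x(j)=av_j$ on $S$ and $C_x(j)\le av_j$ everywhere.

For $|A|<k$ and $i\in S\setminus A$, we have $|S^+\setminus(A+i)|\ge k-|A|-1$. Consequently,
\begin{equation}\label{eq:du}
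u(A)-u(A+i)=\pi(A)+\big(\pi(A)-\pi(A+i)\big)(k-|A|-1)\le\sum_{j\in S^+}\frac{m_A(j)-m_{A+i}(j)}{v_j}.
\end{equation}
It follows that $\sum_ix_iL_i\le\sum_{j\in S^+}C_x(j)/v_j\le ak$. This finishes the case $|S|<k$.

If $|S|=k$, the equality in \eqref{eq:du} and \eqref{eq:free} give $L_i\ge a$, so $\sum_{i\in S}L_i\ge ak$. Move $x$ along the segment towards the all-ones vector until $\sum_ix_iL_i=ak$. The other constraints are preserved because $K_i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
We claim that $\E[u(A(R))]\ge ks/t$ whenever $|R|=t\ge s$. This is clear for $t=s$. For $t>s$, induction and Lemma~\ref{lem:cal2} show that the policy is well defined, and \eqref{eq:cal2} gives
\[
\E[u(A(R))]=\frac1t\sum_{i\in R}\E[u(A(R-i))]-\frac1t\sum_{i\in S}x_iL_i\ge ak-\frac{ak}t=\frac{ks}t.
\]

To bound the revenue, let $\theta=\min_{i\in S}y_i$ if $|S|=k$, and $\theta=0$ otherwise. Put $\eta_j=y_j-\theta\ge0$ for $j\in S$ and $\eta_j=0$ for $j\notin S$. Then $\tau=k\theta+\eta(S)$, and $y_j\le\theta+\eta_j$ for all $j\in R$, with equality on $S$. For $A\subseteq R$, identity \eqref{eq:lin} becomes
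\[
f(A)=\tau-\theta\,u(A)-\sum_{j\in S}\eta_j\frac{m_A(j)}{v_j}-\pi(A)\sum_{j\in A}(\theta+\eta_j-y_j).
\]
Adding an item of $S$ leaves the last sum unchanged and lowers its coefficient $\pi(A)$. Therefore
\[
\E[f(A_t)-f(A_{t-1})\mid R_t=R]\ge\frac1t\Big(\theta\sum_{i\in S}x_iL_i+\sum_{j\in S}\eta_j\frac{C_x(j)}{v_j}\Big)\ge\frac at\big(k\theta+\eta(S)\big)=\frac at\,\OPT(R).
\]
The second inequality uses \eqref{eq:cal2} and the fact that $\theta=0$ unless $|S|=k$. The proof ends as in \eqref{eq:sum}.
\end{proof}

\section{Optimal Fixed-Threshold Policy for Known Distributions}\label{sec:prophet}

We turn to the unconstrained prophet setting. For $j\in\Omega_i$, let
\[
\sigma_j(z)=\E\big[(r_i-z)^+\one\{d_i=j\}\big],
\]
and let $\sigma_j=0$ for states that belong to no item. The threshold of a type charges it for the surplus that its sales may block.

\begin{algorithm}\label{alg:prophet}
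Compute $\tau\in[0,\infty)^\Omega$ such that
\begin{equation}\label{eq:thr}
\tau_\ell=\sum_{j\in\Omega}h(\ell,j)\,\sigma_j(\tau_j)\qquad\text{for all }\ell\in\Omega.
\end{equation}
Accept item $i$ exactly when $r_i\ge\tau_{d_i}$.
\end{algorithm}

The right-hand side of \eqref{eq:thr} is continuous, non-negative and bounded, so a solution exists by Brouwer's theorem.

\begin{theorem}\label{thm:prophet}
For every substitutable model satisfying Condition~\ref{cond}, and in particular every Markov chain model, Algorithm~\ref{alg:prophet} is $2$-competitive against an almighty adversary.
\end{theorem}

The factor $2$ cannot be improved, even for MNL demand \cite{GHPZ23}.

\subsection{Proof of Theorem~\ref{thm:prophet}}

Write $\sigma_j=\sigma_j(\tau_j)$ and $U=\sum_j\sigma_jp_j$. By \eqref{eq:thr}, every assortment $S$ satisfies
\begin{equation}\label{eq:dec2}
f(S)=\sum_j\sigma_jH_j(S)+\sum_{i\in S}\phi(i,S)(r_i-\tau_{d_i}).
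\end{equation}
The first sum is at most $U$. The second is at most $\sum_{i\in N}p_{d_i}(r_i-\tau_{d_i})^+$, whose expectation is $U$. Hence $\E[\OPT(N)]\le2U$.

The accepted set $A$ does not depend on the order, and $A-i$ is independent of $(r_i,d_i)$. For $S=A$, the expectation of the second sum in \eqref{eq:dec2} is therefore
\[
\sum_{i\in N}\sum_{j\in\Omega_i}\sigma_j\,\E\big[\phi(j,(A-i)+j)\big]\ge\sum_{i\in N}\sum_{j\in\Omega_i}\sigma_j\big(p_j-\E[H_j(A-i)]\big)\ge U-\sum_j\sigma_j\,\E[H_j(A)].
\]
Both inequalities come from Condition~\ref{cond}. Adding the expectation of the first sum yields $\E[f(A)]\ge U$. \qed

\section{Hardness Results}\label{sec:hard}

We first show that Theorems~\ref{thm:sec} and~\ref{thm:card} are tight for every $n$. The proof combines the cannibalization construction of \cite{GHPZ23} with a Ramsey argument as in \cite{CDFS19}.

\begin{theorem}
Let $n\ge2$. In the secretary setting with MNL demand, with or without a cardinality constraint, no policy guarantees more than a fraction $c_n$ of $\OPT(N)$.
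\end{theorem}
\begin{proof}
Fix a policy, $\epsilon>0$, $M>1$ and a large integer $L$. For $b\in[L]$, let product $b$ have revenue $M^b$ and attraction $M^{2(L+1-b)}$. Then $f(\{b\})\ge(1-1/M)M^b$. If $b$ is the least index in a non-empty set $A$, then
\[
f(A)\le\sum_{b'\ge b}\frac{v_{b'}r_{b'}}{v_b}\le\frac{M^b}{1-1/M}.
\]

Assign item labels at random. For each sequence of at most $n$ distinct products, consider the probability that the policy accepts the last one, given that it rejected the others. Take it to be zero if that event is null, and round it down to a multiple of $\epsilon$. Color each $t$-subset of $[L]$ by the list of these values over its $t!$ orderings. For large $L$, Ramsey's theorem gives $n$ products among which, for every $t\le n$, all $t$-subsets have the same color.

On this instance, the policy's first acceptance is within $n\epsilon$ in total variation of a stopping rule that uses relative ranks only. Such a rule selects the largest index with probability at most $c_n$ \cite{Dyn63,GM66}. If the first acceptance is any other product, the least index in $A$ is below the largest index of the instance. Hence
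\[
\frac{\E[f(A)]}{\OPT(N)}\le\frac{c_n+n\epsilon+1/M}{(1-1/M)^2}.
\]
Let $\epsilon\to0$ and $M\to\infty$.
\end{proof}

Next we show that substitutability alone does not give constant ratios. The nested logit model with one nest and dissimilarity parameter $\gamma\in(0,1]$ has
\[
\phi(i,S)=\frac{v_i}{v(S)}\cdot\frac{v(S)^\gamma}{v_0+v(S)^\gamma}.
\]
It is substitutable, and for $\gamma=1$ it is MNL. For any smaller $\gamma$, it can imitate the hard downward-closed constraint of Babaioff, Immorlica and Kleinberg \cite{BIK07}.

\begin{theorem}\label{thm:nl}
Fix $\gamma\in(0,1)$. Under nested logit demand with a single nest and no constraint, every policy has competitive ratio $\Omega((\log n/\log\log n)^\gamma)$. This holds even if the pairs $(r_i,v_i)$ are i.i.d.\ from a known distribution, and hence also in the secretary setting.
\end{theorem}
\begin{proof}
Let $M=n^{1/(1-\gamma)}$ and $v_0=(nM^n)^\gamma$. Each item independently receives a uniform class $\ell\in[n]$, with attraction $M^\ell$ and revenue $M^{-\gamma\ell}$. Define $F(\emptyset)=0$ and
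\[
F(S)=\frac{\sum_{i\in S}v_ir_i}{v(S)^{1-\gamma}}.
\]
Since $v(S)^\gamma\le v_0$, we have $F(S)/2\le v_0f(S)\le F(S)$.

A set of $\kappa$ items from one class has $F=\kappa^\gamma$. When $n$ balls are thrown into $n$ bins, some bin receives $\Omega(\log n/\log\log n)$ balls with probability $1-o(1)$ \cite{RS98}. Thus $v_0\E[\OPT(N)]=\Omega((\log n/\log\log n)^\gamma)$.

Now let $A\ne\emptyset$ be the output of a policy. Suppose that its highest class is $\ell$ and that it has $\kappa$ items of this class. Then
\[
F(A)\le\frac{\kappa M^{(1-\gamma)\ell}+nM^{(1-\gamma)(\ell-1)}}{M^{(1-\gamma)\ell}}=\kappa+1.
\]
Each of these $\kappa$ items, except the first, matched the highest class accepted before its arrival. Given the past, an arrival does so with probability at most $1/n$. Setting $\kappa=0$ when $A=\emptyset$, we get $\E[\kappa]\le2$ and $v_0\E[f(A)]\le3$. The statement for the secretary setting follows by averaging over realizations.
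\end{proof}

\section{Extension to Matroid Constraints}\label{sec:matroid}

Suppose now that the feasible assortments are the independent sets of a known matroid on $N$.

\begin{theorem}\label{thm:matroid}
Consider any matroid and any substitutable model satisfying Condition~\ref{cond}, in particular any Markov chain model.
\begin{enumerate}
\item[(a)] With known distributions, there is an $8$-competitive policy against an almighty adversary.
\item[(b)] In the secretary setting and in the single-sample setting, there are $12800$-competitive policies.
\end{enumerate}
\end{theorem}

Both parts reduce to a linear objective. Let $w_i=p_ir_i$ be the revenue of item $i$ offered alone, and let $b_{ij}=p_ih(i,j)/p_j$. For each $R$, fix an optimal independent assortment $S\subseteq R$ and put $z_i(R)=\phi(i,S)/p_i$. This vector lies in $[0,1]^N$ and vanishes outside $S$. The definitions and the bound $H_j(S)\le p_j$ give
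\begin{equation}\label{eq:z}
\sum_iz_i(R)\,w_i=\OPT(R),\qquad\sum_iz_i(R)\,b_{ij}\le1\quad\text{for every item type }j.
\end{equation}
Condition~\ref{cond} also gives $\phi(j,A)\ge p_j-\sum_{i\in A-j}p_ih(i,j)$ for $j\in A$. Hence, for $A\subseteq T$,
\begin{equation}\label{eq:Q}
f(A)\ge w(A)-Q(T),\qquad\text{where }Q(T)=\sum_{i,j\in T,\ i\ne j}b_{ij}w_j.
\end{equation}

It thus suffices to mark a set $T$ that contains a heavy independent set and has small $Q(T)$. Without priors, each item is tested against its own random subsample of the observed items. The subsampling ensures that one extra observed item can at most halve a marking probability, and this is what controls $Q(T)$.

\begin{algorithm}\label{alg:matroid}
Let $\epsilon=1/40$. Reject the first $\mathrm{Bin}(n,1/2)$ arrivals and call them $X$. Mark each later item $i$ independently with probability
\[
q_i(X)=\epsilon\int_0^{1/2}t\;\E\big[z_i(X_t+i)\mid X\big]\,dt,
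\]
where $X_t$ keeps each item of $X$ independently with probability $t$. Run a matroid secretary algorithm on $N\setminus X$, with weight $w_i$ for marked items and $0$ for the others. Accept the marked items that it selects.
\end{algorithm}

The proof of Theorem~\ref{thm:matroid} is in Appendix~\ref{app}.

\section{Implementation}\label{sec:impl}

\paragraph{A closed-form rule for MNL.}
Algorithms~\ref{alg:sec} and~\ref{alg:card} solve a linear system for every subset of the arrived items. For unconstrained MNL, this can be avoided at the price of a factor $4/3$. In this case $PG_R$ is constant and equal to $\OPT(R)$, so $S(R)=\{i\in R:r_i\ge\OPT(R)\}$.

\begin{proposition}
Reject the first $s$ items. For $t>s$, accept the $t$-th arrival $i$ with probability $(1+v_i)/(1+v(S(R_t)))$ if $i\in S(R_t)$, and reject it otherwise. Under MNL demand, this rule earns at least $\frac34c_n\cdot\OPT(N)$ in expectation.
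\end{proposition}
\begin{proof}
Let $B_t$ be the set accepted after time $t$. Condition on $R_t=R$ and $B_t=B$, so that the $t$-th arrival is uniform in $R$. Put $\tau=\OPT(R)$ and $\pi=\pi(B)$. For $i\in S(R)$ let
\[
\nu_i=\phi(i,S(R)),\qquad\mu_i=\frac{\nu_i}{p_i}\,\phi(i,B+i)\in[\pi\nu_i,\nu_i],
\]
and let $\nu$ and $\mu$ denote the sums of these numbers. The acceptance probability of $i$ is $\nu_i/p_i$, and $f(B+i)-f(B)=\phi(i,B+i)(r_i-f(B))$. All items of $B\cup S(R)$ have revenue at least $\tau$, so $f(B)\ge(1-\pi)\tau$. Also $\sum_i\nu_i(r_i-\tau)=(1-\nu)\tau$. Therefore
\begin{align*}
t\,\E[f(B_{t-1})]-(t-1)f(B)&=(1-\mu)f(B)+\mu\tau+\sum_i\mu_i(r_i-\tau)\\
&\ge\tau\,(1+\pi\mu-\pi\nu)\ \ge\ \tau\big(1-\nu\pi(1-\pi)\big)\ \ge\ \tfrac34\tau.
\end{align*}
Multiply by $s/(t(t-1))$, remove the conditioning and sum over $t>s$. The left side telescopes to $\E[f(B_s)]$, and \eqref{eq:sub} finishes the proof.
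\end{proof}

\paragraph{Thresholds.}
For a Markov chain, $h(\ell,j)=g(\ell,j)/g(j,j)$ with $g=(I-P)^{-1}$. So \eqref{eq:thr} reads $\tau_j=(P\tau)_j+\sigma_j(\tau_j)/g(j,j)$. For finitely supported distributions, replace each equality with ``$\ge$'' and minimize $\sum_j\tau_j$. This is a linear program of polynomial size, and its feasible points are non-negative because $\tau\ge P\tau$. All constraints are tight at an optimum, since a coordinate with slack could be lowered.

\paragraph{Matroids.}
A mark in Algorithm~\ref{alg:matroid} can be generated from one draw of $t$ and $X_t$. The analysis remains valid, with a further loss of $\beta$, if $z(R)$ is defined from a $\beta$-approximate assortment. With the offline algorithm of \cite{Udw21}, one gets a constant-competitive prior-free policy in expected polynomial time for every Markov chain model and every matroid.

\section*{Conclusion and Further Directions}

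Under Markov chain demand, building an assortment online has the same worst-case cost as choosing one item: a factor $1/c_n$ without priors in random order, and a factor $2$ with priors in adversarial order. Under nested logit demand, the cost is unbounded.

Several questions remain. We do not know whether the ratio $e$ can be attained in polynomial time, even for MNL. The optimal constants under matroid constraints are open, as are the optimal unconstrained constants with a single sample or with i.i.d.\ items. It would also be interesting to know whether the growth rate in Theorem~\ref{thm:nl} is tight.

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:matroid}}\label{app}

We use three known results.
\begin{itemize}
\item \emph{Online contention resolution} \cite{FSZ16}. Suppose that items are marked independently, with a vector of probabilities in $\frac14$ times the matroid polytope. There is an online rule that accepts an independent set of marked items and has the following property. For each $i$ there is an event of probability at least $3/4$, determined by the other items' marks, on which $i$ is accepted whenever it is marked, in every arrival order.
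\item \emph{Linear objectives} \cite{ABHHMS26}. Every matroid has an $e$-competitive secretary algorithm for non-negative weights, running in expected polynomial time. It also has a $2$-competitive single-sample algorithm for independent non-negative weights in any fixed order.
\item \emph{Correlation gap} \cite{ADSY12}. Replacing a random set by one with independent elements and the same marginals retains at least a $1-1/e$ fraction of the expectation of any non-negative monotone submodular function.
\end{itemize}

\begin{proof}[Proof of part (a)]
Mark item $i$ with probability $\frac14\E[z_i(N)\mid r_i,d_i]$, and let $T$ be the marked set. The marks are independent, and $\E[z(N)]$ lies in the matroid polytope. Let $A\subseteq T$ be the output of the contention resolution rule. Then $\E[w(A)]\ge\frac34\E[w(T)]$, and $\E[w(T)]=\frac14\E[\OPT(N)]$ by \eqref{eq:z}.

For every fixed item type $j$, \eqref{eq:z} also gives $\E[\sum_{i\in T}b_{ij}]\le\frac14$. Since distinct items are independent, $\E[Q(T)]\le\frac14\E[w(T)]$. By \eqref{eq:Q}, $\E[f(A)]\ge\frac12\E[w(T)]=\frac18\E[\OPT(N)]$.
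\end{proof}

For part (b), fix the items. The set $X$ in Algorithm~\ref{alg:matroid} is a uniformly random subset of $N$. Let $T$ be the marked set. By \eqref{eq:sub},
\[
J:=\int_0^{1/2}\E[\OPT(X_t)]\,dt\ \ge\ \int_0^{1/2}\frac t2\,\OPT(N)\,dt=\frac{\OPT(N)}{16}.
\]

\begin{lemma}\label{lem:Q}
$\E[Q(T)]\le2\epsilon^2J$.
\end{lemma}
\begin{proof}
Use the formula for $q_i(X)$ also when $i\in X$, so that $q_i(X+i)=q_i(X)$. For $t\le1/2$, a given item is omitted from the subsample with probability at least $1/2$. Hence $q_i(X)\le2q_i(X+i+j)$ for distinct $i,j\notin X$. The sets $X$ and $X+i+j$ are equally likely, so
\[
\E[Q(T)]=\E\Big[\sum_{i,j\notin X,\ i\ne j}q_i(X)q_j(X)\,b_{ij}w_j\Big]\le4\,\E\Big[\sum_{i,j\in X,\ i\ne j}q_i(X)q_j(X)\,b_{ij}w_j\Big].
\]
For $i\in X$ we have $q_i(X)=\epsilon\int_0^{1/2}\E[z_i(X_t)\mid X]\,dt$, because $z_i(X_t)=0$ unless $i\in X_t$. By \eqref{eq:z}, $\sum_{i\in X}q_i(X)b_{ij}\le\epsilon/2$ for every $j$, and $\E[\sum_{j\in X}q_j(X)w_j]=\epsilon J$. The bound follows.
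\end{proof}

Let $\rk(B)$ be the largest $w$-weight of an independent subset of $B$, and write $\rk(i\mid B)=\rk(B+i)-\rk(B)$. The function $\rk$ is monotone and submodular.

\begin{lemma}\label{lem:rk}
$\E[\rk(T)]\ge0.3\,\epsilon J$.
\end{lemma}
\begin{proof}
We compare $T$ with a correlated marking. Give each $i\in N$ an independent uniform label $t_i\in[0,1]$, and realize the subsamples as $X_t=\{i\in X:t_i<t\}$. Put each $i\in N$ with $t_i\le1/2$ into a set $Y$ with probability $\epsilon\,t_i\,z_i(X_{t_i}+i)$, using independent uniform coins. Given $X$, the sets $T$ and $Y\setminus X$ have the same marginals. By the correlation gap,
\begin{equation}\label{eq:a1}
\E[\rk(T)]\ge(1-1/e)\,\E[\rk(Y\setminus X)].
\end{equation}

Next we use deferred decisions, as in \cite{KP09}. Fix the labels and coins, and reveal membership in $X$ in increasing order of labels. Let $\delta_i=\rk(i\mid\{j\in Y:t_j<t_i\})$. Both $\delta_i$ and the event $i\in Y$ are determined before we learn whether $i\in X$. By submodularity,
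\begin{equation}\label{eq:a2}
\E[\rk(Y\setminus X)]\ge\E\Big[\sum_{i\in Y\setminus X}\delta_i\Big]=\tfrac12\,\E[\rk(Y)]\ge\tfrac12\,\E[\rk(Y\cap X)].
\end{equation}

Finally, we build $Y\cap X$ in decreasing order of labels. Let $B_t=\{i\in Y\cap X:t_i>t\}$, so that $\rk(Y\cap X)=\sum_{i\in Y\cap X}\rk(i\mid B_{t_i})$. The set $B_t$ depends on the labels below $t$ only through the set $X_t$. Hence, for $i\in X$, the law of $(X_t+i,B_t)$ given $t_i=t$ equals the law of $(X_t,B_t)$ given $t_i<t$. The latter event has probability $t$, so
\[
\E[\rk(Y\cap X)]=\epsilon\int_0^{1/2}\E\Big[\sum_iz_i(X_t)\,\rk(i\mid B_t)\Big]dt.
\]
Let $S$ be the independent set that defines $z(X_t)$. For any $B$, submodularity gives $\sum_{i\in S}\rk(i\mid B)\ge w(S)-\rk(B)$. Since $z_i\le1$ and $\rk(i\mid B)\le w_i$, we obtain
\[
\sum_iz_i(X_t)\,\rk(i\mid B)\ge\sum_iz_i(X_t)\,w_i-\sum_{i\in S}\big(w_i-\rk(i\mid B)\big)\ge\OPT(X_t)-\rk(B).
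\]
As $B_t\subseteq Y\cap X$, this yields $\E[\rk(Y\cap X)]\ge\epsilon J-\frac\epsilon2\E[\rk(Y\cap X)]$. Together with \eqref{eq:a1} and \eqref{eq:a2},
\[
\E[\rk(T)]\ge\frac{1-1/e}{2+\epsilon}\,\epsilon J\ge0.3\,\epsilon J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (b)]
In the secretary setting, condition on $X$ and $T$. The weights are then fixed, and the items outside $X$ arrive in uniformly random order. Since $e<3$, we get $\E[w(A)]\ge\frac13\E[\rk(T)]$. By \eqref{eq:Q} and Lemmas~\ref{lem:Q} and~\ref{lem:rk},
\[
\E[f(A)]\ge(0.1\,\epsilon-2\epsilon^2)\,J=\frac J{800}\ge\frac{\OPT(N)}{12800}.
\]

In the single-sample setting, choose $X$ by fair coins. Reject the items of $X$ when they arrive, and use their samples to compute the marking probabilities. The hybrid instance, with samples on $X$ and realizations elsewhere, has the original distribution and is independent of $X$. Both lemmas therefore apply conditionally on it.

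Given $X$ and its samples, the weights $w_i\one\{i\in T\}$ for $i\notin X$ are independent. Marking the sample of $i$ by the same rule gives an independent sample of its weight. The single-sample algorithm then yields $\E[w(A)]\ge\frac12\E[\rk(T)]$, and the same calculation applies.
\end{proof}

\end{document}
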